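\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\F{{\mathcal F}}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Claim}[Lemma]{Claim}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{noTitle}[Lemma]{}

\begin{document}
\title[Incidences with pseudoholomorphic lines]{The Szemer\'edi--Trotter theorem for pseudoholomorphic lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call J-holomorphic graphs over a disc \emph{pseudolines} if any two of them meet at most once, and transversally.

We prove that $n$ pseudolines of bounded slope and $m$ points over a smaller disc have $O(m^{2/3}n^{2/3}+m+n)$ incidences. No algebraicity is assumed, and the almost complex structure need only be Lipschitz. The same bound holds on compact sets for nondegenerate smooth families of submanifolds of any dimension.

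It follows that the Szemer\'edi--Trotter theorem holds for the lines of every tame almost complex structure $J$ on $\CP^2$, with a constant depending on $J$.
\end{abstract}

\maketitle

\section{Introduction}

An incidence between a set of points and a set of curves is a pair consisting of one of the points and one of the curves through it. Szemer\'edi and Trotter \cite{ST} proved that the number $I$ of incidences between $m$ points and $n$ lines in $\R^2$ satisfies
\begin{equation}\label{st}
I\le C\,(m^{2/3}n^{2/3}+m+n),
\end{equation}
which is optimal up to the constant. In this paper we prove \eqref{st} for the curves that play the role of lines in an almost complex four-manifold.

In the real plane the theorem does not depend on algebra. It holds for pseudolines, i.e., for arbitrary curves that pairwise cross at most once \cite{CEGSW}, \cite{Sz}. These proofs use the fact that a curve separates the plane, which fails in $\C^2$. For complex lines \eqref{st} is due to T\'oth \cite{To}, and Zahl \cite{Za} obtained it from a theorem on algebraic surfaces in $\R^4$. Solymosi and Tao \cite{SoT} and Sheffer, Szab\'o and Zahl \cite{SSZ} treated varieties of bounded degree, with a loss of $\varepsilon$ in the exponent. Lewko \cite{Le} has recently treated lines over arbitrary fields. All of these results concern algebraic sets. The o-minimal bounds of \cite{BR}, \cite{CGS} require a definable family and give \eqref{st} in the real plane, while the Fourier-analytic bounds of \cite{IJL} require a well-distributed point set. To our knowledge, the complex counterpart of the pseudoline theorem has been open, even for holomorphic curves and with a loss of $\varepsilon$. We prove it here with no loss.

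The main examples come from Gromov \cite{Gr}: the J-holomorphic spheres of degree one for a tame $J$ on $\CP^2$ are the lines of a projective plane. They can form arrangements that no complex lines form \cite{RS}. Ruberman and Starkston \cite{RS} and Aceto and Golla \cite{AG} ask which restrictions on complex line arrangements persist in such flexible settings. For $(n_k)$-configurations the known lower bounds on $n$ are quadratic in $k$ \cite{AG}, \cite{AMP}. For each fixed $J$ we obtain a cubic bound. Our constant depends on $J$, and we do not decide whether one constant works for all $J$.

In Section \ref{sec2} we define pseudolines and nondegenerate families, and state the main results, Theorems \ref{main} and \ref{smooth}. In Section \ref{sec3} we list four metric axioms, prove that they imply \eqref{st}, and verify them in both cases. The counting argument follows the plan of \cite{ST} and \cite{To}: separate two families of lines, then count pairs of lines through nearby points. We carry out both steps using a linear order, in place of their linear transformations and covering lemmas. In Section \ref{sec4} we apply the results to $\CP^2$.

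\section{Almost complex manifolds and pseudolines}\label{sec2}

\subsection*{J-holomorphic graphs}
Let $J$ be a smooth almost complex structure on a four-manifold. A surface is \emph{J-holomorphic} if $J$ preserves its tangent planes. Around each point there are coordinates $(z,w)$ such that $J$ is standard at the origin and the discs $z=\mathrm{const}$ are J-holomorphic with holomorphic coordinate $w$; see, e.g., \cite[Section 5]{Ta}. The forms of type $(1,0)$ are then spanned by $dz-\mu\,d\bar z$ and $dw-\nu\,d\bar z$, for some functions $\mu$ and $\nu$. The graph $w=f(z)$ is J-holomorphic exactly when the product of these forms vanishes on it, i.e., when
\begin{equation}\label{cr}
f_{\bar z}+\mu(z,f)f_z=\nu(z,f).
\end{equation}
Two solutions $f$ and $g$ satisfy
\begin{equation}\label{diff}
(\partial_{\bar z}+\mu(z,f)\partial_z)(g-f)
=\nu(z,g)-\nu(z,f)-\bigl(\mu(z,g)-\mu(z,f)\bigr)g_z .
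\end{equation}
We will use only the resulting differential inequality.

\subsection*{Pseudolines}
Denote by $\D$ the open unit disc. We identify a function with its graph.

\begin{Definition}
Let $\Lambda\ge2$. A family $\F$ of $C^1$ functions $\D\to\C$ is \emph{$\Lambda$-holomorphic} if for every $f\in\F$ there is a $\Lambda$-Lipschitz function $\mu_f\colon\D\to\C$, with $|\mu_f|\le1-1/\Lambda$, such that
$$|(\partial_{\bar z}+\mu_f\partial_z)(g-f)|\le\Lambda|g-f|\qquad\text{for all }g\in\F.$$
It is a family of \emph{pseudolines} if any two members are disjoint or meet transversally at a single point.
\end{Definition}

Every family of holomorphic functions is $2$-holomorphic. If $\mu$ and $\nu$ are Lipschitz and $\sup|\mu|<1$, then by \eqref{diff} the solutions of \eqref{cr} with a given gradient bound form a $\Lambda$-holomorphic family for some $\Lambda$.

\begin{Theorem}\label{main}
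For every $\Lambda\ge2$ and $r<1$ there is a constant $C=C(\Lambda,r)$ such that \eqref{st} holds for every $\Lambda$-holomorphic family of $n$ pseudolines and every set of $m$ points in $\{|z|\le r\}\times\C$.
\end{Theorem}

The exponents are optimal, since real configurations can be complexified and scaled. In contrast to the real case, the points must stay away from the boundary.

\begin{Remark}
Theorem \ref{main} is false on all of $\D\times\C$, even for holomorphic functions. Take a finite projective plane. Assign distinct real numbers $x_p$ to its points and distinct nonzero numbers $c_\ell$ to its lines. Let $K$ be the union of a real segment containing the $x_p$ with small disjoint closed discs centered at them. On the disc around $x_p$ put $f_\ell=c_\ell(z-x_p)$ if $p\in\ell$, and $f_\ell=c_\ell$ otherwise. Configuration spaces of $\C$ are connected, so the $f_\ell$ extend continuously to the rest of $K$ with pairwise distinct values.

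By Mergelyan's theorem, approximate them by polynomials with the same values at the $x_p$. By Rouch\'e's theorem each difference of two of the polynomials has exactly one zero on $K$, and it is simple. The same is true on a thin simply connected neighbourhood of $K$, which we identify conformally with $\D$. Here $m=n$ and $I\ge n^{3/2}$.
\end{Remark}

\subsection*{Nondegenerate families}
Let $X$ and $Y$ be smooth manifolds, and let $Z\subset X\times Y$ be a submanifold such that $Z\to Y$ is a submersion with fibers of positive dimension. The fibers $Z_y$ are submanifolds of $X$. Varying $y$ in the direction $\eta\in T_yY$ gives a section $s_\eta$ of the normal bundle of $Z_y$.

\begin{Definition}
The family $Z$ is \emph{nondegenerate} if, for every $y$ and every nonzero $\eta\in T_yY$, the derivative of $s_\eta$ is injective at each zero of $s_\eta$.
\end{Definition}

\begin{Theorem}\label{smooth}
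Let $Z$ be nondegenerate and let $K\subset Z$ be compact. There is a constant $C=C(Z,K)$ such that, for all $P\subset X$ and $L\subset Y$ with $|P|=m$ and $|L|=n$, the number $I=|K\cap(P\times L)|$ satisfies \eqref{st}.
\end{Theorem}

Both theorems are proved in Section \ref{sec3}.

\section{Regular families}\label{sec3}

Let $\lambda\ge1$. A \emph{$\lambda$-metric} on a finite set is a symmetric function $d\ge0$ of two variables, vanishing exactly on the diagonal, such that:
\begin{itemize}
\item (quasi-triangle inequality) $d(f,h)\le\lambda\bigl(d(f,g)+d(g,h)\bigr)$;
\item (doubling) a subset of a closed ball of radius $\theta$, whose pairwise distances exceed $\theta/2$, has at most $\lambda$ elements.
\end{itemize}

Let $D\subset\R^a$ be any set. A finite family $\F$ of maps $D\to\R^b$ is \emph{$\lambda$-regular} if it satisfies the following four axioms.
\begin{itemize}
\item (PL) Two distinct members of $\F$ agree at no more than one point.
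\item (QM) The family $\F$ carries a $\lambda$-metric $d$.
\end{itemize}
For distinct $f_0,f_1\in\F$ set
\begin{equation}\label{uv}
\begin{aligned}
U&=\{g\in\F\mid d(f_0,g)\le d(f_0,f_1)\},\\
V&=\{h\in\F\mid d(f_0,h)>\lambda d(f_0,f_1)\}.
\end{aligned}
\end{equation}
For every such $f_0,f_1$ we require a weight $e\colon D\to(0,\infty)$ such that the functions $\sigma_{gh}=|g-h|/e$ satisfy, for all $x,x'\in D$:
\begin{itemize}
\item (SD) Slow Divergence: if $g,h\in U$ then
$$\sigma_{gh}(x)\le\lambda\bigl(\sigma_{gh}(x')+|x-x'|\bigr);$$
\item (FD) Fast Divergence: if $g\in U$ and $h\in V$ then
$$|x-x'|\le\lambda\bigl(\sigma_{gh}(x)+\sigma_{gh}(x')\bigr).$$
\end{itemize}
The last axiom is a weighted transversality condition, of the kind used in \cite{PS}. The axioms pass to subfamilies, and remain true when $\lambda$ is increased.

\begin{Theorem}\label{reg}
For a $\lambda$-regular family of $n$ maps and any $m$ points of $D\times\R^b$, the bound \eqref{st} holds with $C=C(a,b,\lambda)$.
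\end{Theorem}

\subsection*{Proof of Theorem \ref{reg}}
\leavevmode

{\bf Notation:} In this subsection the constants in $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $a,b,\lambda$. We write $\|\cdot\|$ for the maximum norm on $\R^N$, and $B(p,r)$ for its closed balls. Dyadic cubes are half-open.

\begin{noTitle}\label{assouad}
We use Assouad's embedding theorem in the following form \cite{As}, \cite[Theorem 12.2 and Proposition 14.5]{He}. For every $\lambda$ there are $N$, $\alpha\in(0,1]$ and $C_0$ such that every finite set with a $\lambda$-metric $d$ can be identified with a subset of $\R^N$ on which
$$C_0^{-1}d(p,q)^\alpha\le\|p-q\|\le C_0\,d(p,q)^\alpha.$$

After a translation the set lies in one dyadic cube. Order the children of each dyadic cube in any way, and compare two points by means of the children of the smallest dyadic cube that contains both. We call the resulting linear order the \emph{dyadic order}. The points in any dyadic cube form an interval of this order.
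\end{noTitle}

We first construct a geometry in which $U$ and $V$ are uniformly transversal.

\begin{Lemma}\label{tube}
Let $U,V$ be as in \eqref{uv}, and let $P$ be a finite set of points, each lying on a member of $U$. Then $P$ can be identified with a subset of $\R^N$ so that
\begin{equation}\label{four}
\max\{\|p-p'\|,\|q-q'\|\}\le\tau\bigl(\|p-q\|+\|p'-q'\|\bigr)
\end{equation}
whenever $p,p'\in P$ lie on one member of $U$ and $q,q'\in P$ lie on one member of $V$. Here $N$ and $\tau\ge1$ depend only on $a,b,\lambda$.
\end{Lemma}

\begin{proof}
For $p\in P$, let $x_p$ be its projection to $D$, and choose $g_p\in U$ through $p$. Abbreviate $\sigma_{g_pg_q}$ to $\sigma_{pq}$, and put
$$\rho(p,q)=|x_p-x_q|+\sigma_{pq}(x_p)+\sigma_{pq}(x_q).$$
This function is symmetric and vanishes exactly when $p=q$. By (SD), for every $x\in D$,
\begin{align}
\sigma_{pq}(x)&\lesssim\rho(p,q)+|x-x_p|,\label{r1}\\
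\rho(p,q)&\lesssim\sigma_{pq}(x)+|x-x_p|+|x-x_q|.\label{r2}
\end{align}
Apply \eqref{r2} to a pair $p,p'$ with $x=x_q$, and use $\sigma_{pp'}\le\sigma_{pq}+\sigma_{qp'}$. This gives $\rho(p,p')\lesssim\rho(p,q)+\rho(q,p')$.

For doubling, let $S$ lie in the $\rho$-ball of radius $\theta$ about $p$, with pairwise distances exceeding $\theta/2$. Fix a small constant $c$, and split $S$ into $O(1)$ parts whose projections to $D$ have diameter at most $c\theta$. Consider one part, and a point $x$ of its projection. For distinct $q,q'$ in this part, \eqref{r2} gives $\sigma_{qq'}(x)\gtrsim\theta$ and \eqref{r1} gives $\sigma_{pq}(x)\lesssim\theta$. So the vectors $g_q(x)/e(x)\in\R^b$ have pairwise distances $\gtrsim\theta$ and lie in a ball of radius $O(\theta)$. Hence $|S|=O(1)$, and $\rho$ is an $O(1)$-metric.

Now let $p,p'$ lie on $g\in U$, let $q,q'$ lie on $h\in V$, and set $\Sigma=\rho(p,q)+\rho(p',q')$. Since $g$ and $g_p$ agree at $x_p$, (SD) gives $\sigma_{gg_p}(x)\lesssim|x-x_p|$. The same holds for $p'$, so $\rho(p,p')\lesssim|x_p-x_{p'}|$. Since $h$ and $g_q$ agree at $x_q$,
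$$\sigma_{gh}(x_q)\le\sigma_{gg_p}(x_q)+\sigma_{pq}(x_q)\lesssim\rho(p,q).$$
Similarly $\sigma_{gh}(x_{q'})\lesssim\rho(p',q')$. By (FD), $|x_q-x_{q'}|\lesssim\Sigma$. Therefore $|x_p-x_{p'}|\lesssim\Sigma$ and $\rho(p,p')\lesssim\Sigma$. The quasi-triangle inequality then gives $\rho(q,q')\lesssim\Sigma$. Applying \ref{assouad} to $\rho$ yields \eqref{four}.
\end{proof}

The next lemma takes the place of the crossing lemma.

\begin{Lemma}\label{bilinear}
Let $U,V$ be as in \eqref{uv}, and let $k\ge1$. The set $P$ of points that lie on at least $k$ members of $U$ and on at least $k$ members of $V$ satisfies
$$|P|\lesssim\frac{|U||V|}{k^3}+k.$$
\end{Lemma}

\begin{proof}
By (PL), $|P|\le|U||V|$, so we may assume that $k$ exceeds a large constant. Embed $P$ by Lemma \ref{tube} and give it the dyadic order. Let $\varepsilon$ be the largest power of two with $\varepsilon\le1/(20\tau)$. Set
$$t=\lfloor k/(2C_2)\rfloor\ge1,\qquad M=4C_1t.$$
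The positive integers $C_1$ and $C_2$ are determined in Steps 1 and 2, in this order, and depend only on $N$ and $\tau$. We may assume $|P|\ge2t$.

A \emph{pair} will mean two points $p<q$ of $P$ whose positions in the order differ by at most $t$. There are at least $t(|P|-t)\ge t|P|/2$ pairs. The \emph{scale} of a pair is the power of two $\delta$ with $\delta/2<\|p-q\|\le\delta$.

Let $H$ consist of the points whose position is a multiple of $M$. Then $|H|\le|P|/M$, and a dyadic cube that misses $H$ contains fewer than $M$ points of $P$. Call a pair \emph{bad} if $H\cap B(p,4\tau\delta)$ contains two points at distance greater than $\varepsilon\delta$, and \emph{good} otherwise.

\emph{Step 1: there are at least $t|P|/4$ good pairs.} The count is the one used for well-separated pair decompositions \cite{CK}. We may assume that $H$ is nonempty. Choose sets $H_j\subset H$, $j\in\Z$, with $H_{j+1}\subset H_j$, such that $H_j$ is a maximal subset with pairwise distances greater than $2^j$. To do so, start with one point for large $j$ and enlarge the set as $j$ decreases. The \emph{level} of $y\in H$ is $\sup\{j\mid y\in H_j\}$.

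Consider a bad pair, and take $2^j=\varepsilon\delta/2$. The two points of $H$ in the definition lie within $2^j$ of points $y,y'\in H_j$. These are distinct, lie in $B(p,5\tau\delta)$, and satisfy $\|y-y'\|\le9\tau\delta$. Let $i$ be the smaller of their levels, say that of $y$. Both points belong to $H_i$, so
$$\varepsilon\delta/2\le2^i<9\tau\delta.$$
Charge the pair to $y$. Given $y$, there are $O(1)$ choices for $\delta$, and then $O(1)$ choices for the dyadic cube of side $\delta/2$ that contains $p$. This cube is an interval of the order and does not contain $q$, so $p$ is one of its last $t$ points. Given $p$, there are at most $t$ choices for $q$. Hence there are at most $C_1|H|t^2\le t|P|/4$ bad pairs.

\emph{Step 2: the lines attached to a good pair.} Fix a good pair and let $W=P\cap B(p,3\tau\delta)$. Let $W'$ consist of the points of $W$ whose dyadic cube of side $\varepsilon\delta$ meets $H$. As the pair is good, $W'$ has diameter at most $3\varepsilon\delta$. Let $T$ be the union of $W\smallsetminus W'$ and the set of points within $t$ positions of $p$ or $q$. The set $W\smallsetminus W'$ lies in $O(1)$ cubes that miss $H$, so
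$$|T|\le C_2t\le k/2.$$

We claim that for some $u\in\{p,q\}$, one of the families $U,V$ has no member that passes through $u$ and meets $W'$. This is clear if $W'$ is empty. Otherwise, since $\|p-q\|>\delta/2$, we can choose $u$ at distance at least
$$\delta/4-3\varepsilon\delta/2>3\tau\varepsilon\delta$$
from $W'$. Suppose that a member of $U$ contains $u$ and $y\in W'$, and a member of $V$ contains $u$ and $y'\in W'$. Then \eqref{four} gives $\|u-y\|\le\tau\|y-y'\|\le3\tau\varepsilon\delta$, a contradiction. This proves the claim.

Let $v$ be the other point of the pair. By (PL), at least $k/2$ members $g$ of the family given by the claim pass through $u$ and miss $T\smallsetminus\{u\}$. Likewise, at least $k/2$ members $h$ of the other family pass through $v$ and miss $T\smallsetminus\{v\}$. For these,
\begin{enumerate}
\item[(i)] $u$ is the only point of $P\cap B(u,2\tau\delta)$ on $g$;
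\item[(ii)] $v$ is the only point of $P$ on $h$ within $t$ positions of $u$.
\end{enumerate}
The good pairs thus give at least $t|P|k^2/16$ quadruples $(u,v,g,h)$.

\emph{Step 3: a quadruple is determined by $(g,h)$.} Let $(u,v,g,h)$ and $(u',v',g,h)$ be two quadruples, of scales $\delta\ge\delta'$. By \eqref{four}, $\|u-u'\|\le2\tau\delta$. So $u'=u$ by (i), and then $v'=v$ by (ii).

We conclude that $t|P|k^2/16\le2|U||V|$. Since $t\gtrsim k$, the lemma follows.
\end{proof}

To reduce to Lemma \ref{bilinear} we use an induction of the broad--narrow type \cite{BG}. A point is \emph{$k$-rich} if it lies on at least $k$ members of $\F$.

\begin{Proposition}\label{rich}
There is $A=A(a,b,\lambda)$ such that, for every real $k\ge2$, a $\lambda$-regular family of $n$ maps has at most
$$A\,\frac{n^2}{k^3}+\frac{2n}{k}$$
$k$-rich points. If $k^2>2n$, the first term can be omitted.
\end{Proposition}

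\begin{proof}
We may assume that $k$ is an integer. Suppose that $k^2>2n$ and that there are $j=\lfloor2n/k\rfloor+1$ distinct $k$-rich points. Then $j-1<k$. By (PL), the number of members through at least one of these points is at least $jk-\binom j2>jk/2>n$, which is impossible. This proves the last assertion.

We proceed by induction on $n$, and assume $k^2\le2n$. Then
\begin{equation}\label{absorb}
n/k\le2n^2/k^3,\qquad k\le4n^2/k^3.
\end{equation}
Embed $\F$ in $\R^N$ by \ref{assouad}, and give it the dyadic order. There is an integer $\lambda'$, depending only on $\lambda$, such that
\begin{equation}\label{lam}
d(f_0,h)\le\lambda d(f_0,f_1)\quad\Longrightarrow\quad\|f_0-h\|\le\lambda'\|f_0-f_1\|.
\end{equation}
Put $G=(4\lambda'+1)^N$ and $R=8G$. If $k\le2R^2$, the trivial bound $\binom n2$ suffices. So assume $k>2R^2$; then $n\ge R^4$. Cut $\F$ into at most $R^4$ intervals, called \emph{blocks}, each of size at most $2n/R^4<n$.

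By induction, the number of points that are $k/R$-rich for some block is at most
\begin{equation}\label{narrow}
R^4A\Bigl(\frac{2n}{R^4}\Bigr)^2\Bigl(\frac Rk\Bigr)^3+\frac{2Rn}{k}
\le\Bigl(\frac A2+4R\Bigr)\frac{n^2}{k^3}.
\end{equation}

Let $p$ be any other $k$-rich point, and let $S$ be a set of exactly $k$ members through $p$. Among the dyadic cubes containing at least $k/(2G)$ members of $S$, choose a cube $Q$ of least side $\theta$. This is possible because $k/(2G)>1$. A ball of radius $\lambda'\theta$ meets at most $G$ dyadic cubes of side $\theta/2$. It therefore contains fewer than $k/2$ members of $S$.

Let $\F_Q$ be the union of the blocks contained in $Q$. Since $Q\cap\F$ is an interval, at most two other blocks meet $Q$. Hence
$$|S\cap\F_Q|\ge\frac{k}{2G}-\frac{2k}{R}=\frac{k}{4G}\ge2.$$
Let $f_0$ be the first element of $\F_Q$, let $f_1$ be the first element of $\F_Q$ that maximizes $d(f_0,\cdot)$ on $\F_Q$, and form $U,V$ as in \eqref{uv}. Then $\F_Q\subset U$, and $\F\smallsetminus V\subset B(f_0,\lambda'\theta)$ by \eqref{lam}. So $p$ lies on at least $k/(4G)$ members of each of $U$ and $V$.

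The families $U,V$ depend only on $\F_Q$, which is a union of consecutive blocks. There are at most $R^8$ such unions. By Lemma \ref{bilinear} and \eqref{absorb}, the number of these points $p$ is at most $C_3n^2/k^3$, where $C_3$ does not depend on $A$. Together with \eqref{narrow}, this closes the induction once $A\ge8R+2C_3$.
\end{proof}

It remains to sum over the multiplicities. By Proposition \ref{rich}, the number $j$ of points on more than $\sqrt{2n}$ members is at most $\sqrt{2n}$. A member through $i$ of them contains at least $i-1$ pairs of them. By (PL), these points thus contribute at most $n+\binom j2\le2n$ incidences. Put $k_1=\lceil(n^2/m)^{1/3}\rceil$. By Proposition \ref{rich} and \eqref{absorb}, the other points contribute at most
$$mk_1+\sum_{k>k_1}(A+4)\frac{n^2}{k^3}\lesssim m^{2/3}n^{2/3}+m.$$
This proves Theorem \ref{reg}.

\subsection*{Proof of Theorem \ref{main}}
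Cover $\{|z|\le r\}$ by finitely many discs of radius $(1-r)/2$ centered in it. Rescaling a concentric disc of radius $1-r$ to $\D$ preserves the hypotheses. So we may assume $r=1/2$. We will show that $\F$ is $\lambda$-regular on $D=\{|z|\le1/2\}$, with $\lambda$ depending only on $\Lambda$.

{\bf Notation:} In this subsection the implied constants depend only on $\Lambda$, and on the parameter $t$ where it appears. We write $u\approx v$ if $u\lesssim v\lesssim u$.

We begin with a form of the similarity principle.

\begin{Claim}\label{factor}
For each $f\in\F$ there is an $O(1)$-bi-Lipschitz $C^1$ diffeomorphism $\zeta_f$ of $\C$, fixing $0$, with the following property. For every $g\in\F\smallsetminus\{f\}$,
$$g-f=\exp(s_{fg})\,\ell_{fg}\,E_{fg}\qquad\text{on }\D,$$
where
\begin{itemize}
\item $s_{fg}$ has norm $O(1)$ in $C^{1/2}(\D)$;
\item $E_{fg}$ is a nowhere vanishing holomorphic function of $\zeta_f$;
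\item $\ell_{fg}=\zeta_f-\zeta_f(z_{fg})$ if $f$ and $g$ agree at a point $z_{fg}\in\D$, and $\ell_{fg}=1$ otherwise.
\end{itemize}
\end{Claim}

\begin{proof}
Extend $\mu_f$ to an $O(1)$-Lipschitz function $\mu$ supported in $|z|\le2$, with the same supremum norm. Let $\zeta=\zeta_f$ be the normal solution of $\zeta_{\bar z}+\mu\zeta_z=0$. By \cite[Chapter V]{Ah}, it is a $C^1$ diffeomorphism and $\zeta_z=\exp\phi$, where $\phi$ solves $\phi_{\bar z}+\mu\phi_z=-\mu_z$. Here $\phi$ is the Cauchy transform of a function supported in $|z|\le2$, with norm $O(1)$ in $L^p$ for some $p=p(\Lambda)>2$. So $|\phi|\lesssim1$, and $\zeta$ is $O(1)$-bi-Lipschitz.

Write $g-f=u\circ\zeta$. By the chain rule,
$$(\partial_{\bar z}+\mu\partial_z)(g-f)=(1-|\mu|^2)\,\overline{\zeta_z}\;(\bar\partial u)\circ\zeta.$$
Hence $\bar\partial u=\psi u$ on $\zeta(\D)$, with $|\psi|\lesssim1$. Extend $\psi$ by zero. Its Cauchy transform $s$ has $C^{1/2}$ norm $O(1)$, and $\exp(-s)u$ is holomorphic by Weyl's lemma. This holomorphic function has at most one zero. The zero is simple, since otherwise the differential of $g-f$ would vanish there. Dividing it out gives $E_{fg}$.
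\end{proof}

Put $e_{fg}=|E_{fg}|$. Let $\beta_{fg}(z)=|z-z_{fg}|$ if $f$ and $g$ meet, and $\beta_{fg}=1$ otherwise. On $\D$ we have $\beta_{fg}\le2$ and
\begin{equation}\label{modulus}
|f-g|\approx e_{fg}\beta_{fg},\qquad e_{fg}\approx e_{gf}.
\end{equation}
Define $d(f,g)=\max\{e_{fg}(0),e_{gf}(0)\}$ for $f\ne g$, and $d(f,f)=0$.

A single function $e_{fg}$ satisfies no uniform Harnack inequality, as $g-f=\exp(cz)$ shows for large $c$. We can, however, control ratios. The argument is a variant of the use of Montel's theorem in the $\lambda$-lemma \cite{MSS}.

\begin{Lemma}\label{normal}
Let $g,h\in\F\smallsetminus\{f\}$ satisfy $d(f,g)\le t\,d(f,h)$. Then $F=E_{fg}/E_{fh}$ is bounded and Lipschitz on $D$, with constants depending only on $\Lambda$ and $t$.
\end{Lemma}

\begin{proof}
We may assume $g\ne h$. By Cauchy's estimates in the coordinate $\zeta_f$, it is enough to bound $F$ on $|z|\le3/4$. If there is no such bound, there are triples $f_j,g_j,h_j$, possibly from different families, with $F_j(0)$ bounded and $\sup_{|z|\le3/4}|F_j|\to\infty$.

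Pass to a subsequence on which $\zeta_{f_j}$ converges locally uniformly to a bi-Lipschitz map $\zeta$, and $s_{f_jg_j}$ and $s_{f_jh_j}$ converge uniformly. We may also assume that each of $z_{f_jg_j}$ and $z_{f_jh_j}$ is either undefined for all $j$ or convergent in $\overline\D$. Express the $j$-th functions in the coordinate $\zeta_{f_j}$. Then $F_j$ is holomorphic and nowhere zero, and is defined on any compact subset of $\Omega=\zeta(\D)$ for large $j$. By Claim \ref{factor},
$$\frac{g_j-f_j}{h_j-f_j}=M_jF_j,$$
where $M_j$ converges to a continuous nowhere zero function $M$, locally uniformly on the complement $\Omega'$ of at most two points in $\Omega$. Since $g_j$ and $h_j$ meet at most once, $M_jF_j$ takes the value $1$ at most once.

We claim that $(F_j)$ is a normal family on $\Omega'$. Otherwise Zalcman's lemma \cite{Zal} gives a subsequence, points $w_j\to w\in\Omega'$ and radii $r_j\to0$, such that $F_j(w_j+r_j\xi)$ converges locally uniformly to a nonconstant meromorphic function $\Phi(\xi)$ on $\C$. By Hurwitz's theorem $\Phi$ omits $0$ and $\infty$. By Picard's theorem $M(w)\Phi-1$ has infinitely many zeros. It has positive winding number on small disjoint circles around two of them. For large $j$ the same is true of the continuous function $(M_jF_j)(w_j+r_j\xi)-1$, which therefore has two distinct zeros. This is a contradiction.

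So a subsequence of $(F_j)$ converges locally uniformly on the connected set $\Omega'$, either to a holomorphic function or to $\infty$. In the first case the maximum principle bounds it on every compact subset of $\Omega$. In the second case the maximum principle for $1/F_j$ gives $F_j(0)\to\infty$. Both contradict the choice of the triples.
\end{proof}

\begin{Claim}\label{qt}
The function $d$ satisfies $d(g,h)\lesssim d(g,f)+d(f,h)$.
\end{Claim}

\begin{proof}
We may assume that $f,g,h$ are distinct and $d(f,g)\le d(f,h)$. By Lemma \ref{normal} and \eqref{modulus}, on $D$,
$$e_{hg}\beta_{hg}\lesssim|g-f|+|h-f|\lesssim e_{hf}.$$
On one of the circles $|z|=1/4$ and $|z|=1/2$ we have $\beta_{hg}\ge1/8$. The maximum principle for $E_{hg}/E_{hf}$ gives $e_{hg}(0)\lesssim e_{hf}(0)$.
\end{proof}

\begin{Claim}\label{compare}
Let $f_0\ne f_1$ and $g\ne h$. Assume that $d(f_0,g)$ and $d(g,h)$ are at most $t\,d(f_0,f_1)$. Then $e_{gh}/e_{f_0f_1}\approx|F|$ on $D$, for a function $F$ whose supremum norm and Lipschitz constant are $O(1)$.
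\end{Claim}

\begin{proof}
By Claim \ref{qt}, $d(g,f)\approx d(f_0,f_1)$ for some $f\in\{f_0,f_1\}$. Apply Lemma \ref{normal} at $f$, in both directions, and use \eqref{modulus}. This gives $e_{gf}\approx e_{f_0f_1}$ on $D$. Now take $F=E_{gh}/E_{gf}$ and apply Lemma \ref{normal} at $g$.
\end{proof}

We can now verify the axioms. Axiom (PL) holds by assumption.

For (QM) it remains to check doubling. Let $S\subset\F$ lie in a ball of radius $\theta$, with pairwise distances exceeding $\theta/2$. By Claim \ref{qt} these distances are all $\approx\theta$. We may assume that $S$ contains distinct elements $f_0,f_1$; put $e=e_{f_0f_1}$. Claim \ref{compare}, applied in both directions, gives $e_{gh}\approx e$ on $D$ for all distinct $g,h\in S$. Also $\beta_{gh}(0)+\beta_{gh}(1/2)\approx1$. By \eqref{modulus}, the vectors
$$\Bigl(\frac{g(0)}{e(0)},\frac{g(1/2)}{e(1/2)}\Bigr)\in\C^2,\qquad g\in S,$$
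have pairwise distances $\approx1$. Hence $|S|=O(1)$.

For the last two axioms, fix $f_0\ne f_1$ and take the weight $e=e_{f_0f_1}$. If $g,h\in U$ are distinct, Claims \ref{qt} and \ref{compare} give $\sigma_{gh}\approx|F|\beta_{gh}$. The right-hand side is $O(1)$-Lipschitz, which proves (SD).

Finally, let $g\in U$ and $h\in V$. If $\lambda$ is large enough, Claim \ref{qt} gives $d(g,h)\ge d(f_0,f_1)\ge d(g,f_0)$. Apply Claim \ref{compare} with $t=1$ and with the two pairs exchanged. We get $e\lesssim e_{gh}$, so $\beta_{gh}\lesssim\sigma_{gh}$. Since $|x-x'|\le\beta_{gh}(x)+\beta_{gh}(x')$ on $D$, this proves (FD).

Theorem \ref{main} now follows from Theorem \ref{reg}.

\subsection*{Nondegenerate families are locally regular}

\begin{proof}[Proof of Theorem \ref{smooth}]
Near a point of $Z$, choose coordinates $(x,w)\in\R^a\times\R^b$ on $X$ and $y$ on $Y$, centered at that point, in which $Z$ is a graph $w=f(x,y)$. The section $s_\eta$ is represented by $\partial_\eta f$. By nondegeneracy and compactness there is $c>0$ such that
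$$|\partial_\eta f(0,0)|+|\partial_\xi\partial_\eta f(0,0)|\ge2c$$
for all unit vectors $\xi$ in the $x$-variables and $\eta$ in the $y$-variables.

Let $x\ne x'$ lie in a small ball $D$ about $0$, and let $y\ne y'$ lie in a small ball $Y_0$ about $0$. Put $u=f(\cdot,y)-f(\cdot,y')$. The quotients
$$\frac{u(x)}{|y-y'|}\qquad\text{and}\qquad\frac{u(x)-u(x')}{|x-x'|\,|y-y'|}$$
are averages of values of $\partial_\eta f$ and $\partial_\xi\partial_\eta f$ on $D\times Y_0$, where $\xi$ and $\eta$ are the directions of $x-x'$ and $y-y'$. If the balls are small, the quotients are bounded and the sum of their norms is at least $c$. Using $|x-x'|\le1$ we get
\begin{equation}\label{twosided}
|u(x)-u(x')|\lesssim|x-x'|\,|y-y'|\lesssim|u(x)|+|u(x')|,
\end{equation}
with constants depending only on the chart.

The second inequality gives (PL), and shows that distinct parameters give distinct maps. For (QM) take the Euclidean distance on $Y_0$. For reference parameters $y_0\ne y_1$, take the constant weight $e=|y_0-y_1|$. Two elements of $U$ are at distance at most $2e$. If $\lambda\ge2$, an element of $U$ and an element of $V$ are at distance at least $e$. So \eqref{twosided} gives (SD) and (FD).

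Thus all finite subfamilies of $\{f(\cdot,y)\mid y\in Y_0\}$ are $\lambda$-regular on $D$, with the same $\lambda$. Cover $K$ by finitely many such neighbourhoods, and add the bounds given by Theorem \ref{reg}.
\end{proof}

\begin{Example}
Let $\mathbb A$ be a finite-dimensional real division algebra, and consider the lines $w=sx+t$ in $\mathbb A^2$. The normal fields are $x\mapsto\dot sx+\dot t$. If a nonzero one vanishes somewhere then $\dot s\ne0$, so its derivative is injective. Nondegeneracy is open in the $C^2$ topology on compact sets. Hence \eqref{st} holds in any compact region for the deformed lines $w=sx+t+\varphi(x,s,t)$, for every smooth $\varphi$ that is sufficiently $C^2$-small there. This includes non-algebraic deformations of the quaternionic and octonionic lines.
\end{Example}

\section{Incidences in symplectic geometry}\label{sec4}

Let $\omega$ be the Fubini--Study form on $\CP^2$. A smooth almost complex structure $J$ is \emph{tame} if $\omega(v,Jv)>0$ for every $v\ne0$. A \emph{J-line} is a J-holomorphic sphere in the homology class of a complex line.

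\begin{noTitle}\label{gromov}
We use the following facts about a tame $J$; see \cite[2.4.A]{Gr}, \cite{HLS} and \cite{Si}. Every J-line is embedded, with normal bundle of degree one, and two distinct J-lines meet exactly once. The J-lines form a compact smooth four-manifold $Y$. The set
$$Z=\{(p,\ell)\in\CP^2\times Y\mid p\in\ell\}$$
is a compact submanifold, and is a sphere bundle over $Y$. The map $\eta\mapsto s_\eta$ identifies $T_\ell Y$ with the kernel of a real linear Cauchy--Riemann operator on the normal bundle of $\ell$.
\end{noTitle}

\subsection*{The Szemer\'edi--Trotter theorem for J-lines}

\begin{Theorem}\label{cp2}
For every tame almost complex structure $J$ on $\CP^2$ there is a constant $C=C(J)$ such that \eqref{st} holds for any $m$ points and any $n$ J-lines.
\end{Theorem}

\begin{proof}
Let $\eta\in T_\ell Y$ be nonzero. By \ref{gromov} and the Carleman similarity principle \cite[Section 2.3]{MS}, $s_\eta$ is locally the product of a continuous nowhere zero function and a holomorphic function that is not identically zero. The orders of its zeros add up to the degree of the normal bundle, which is one. So $s_\eta$ has a single zero, of order one. In a coordinate $z$ centered at this zero, $|s_\eta(z)|\ge c|z|$ near $0$ for some $c>0$. Hence the derivative of $s_\eta$ is injective there. The family $Z$ is therefore nondegenerate, and Theorem \ref{smooth} applies with $K=Z$.
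\end{proof}

An \emph{$(n_k)$-configuration} consists of $n$ points and $n$ lines, with $k$ of the lines through each point and $k$ of the points on each line.

\begin{Corollary}
Fix a tame $J$ on $\CP^2$.
\begin{enumerate}
\item For $k\ge2$, an arrangement of $n$ J-lines has $O_J(n^2/k^3+n/k)$ points of multiplicity at least $k$.
\item There is $c(J)>0$ such that every $(n_k)$-configuration of J-lines satisfies $n\ge c(J)k^3$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $m$ be the number of points in (1). If $k\le2C$, use $m\le\binom n2$. Otherwise Theorem \ref{cp2} gives $mk/2\le C(m^{2/3}n^{2/3}+n)$, which implies (1). For (2), the theorem gives $nk\le3Cn^{4/3}$.
\end{proof}

\begin{Remark}
The bounds of \cite{AG} and \cite{AMP} apply to all topological, respectively smooth, realizations. They do not follow from the corollary, because $c(J)$ depends on $J$. Whether $n\ge ck^3$ holds with an absolute constant for all symplectic realizations remains open.
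\end{Remark}

\end{document}
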